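# Off-shell renormalization of effective gauge theories: closed-form solution of the Slavnov-Taylor identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Slavnov-Taylor identity for the complete off-shell vertex functional is solved in closed form, for any compact gauge group and any pattern of symmetry breaking. We use a homotopy that is a derivation of the antibracket. The identity then reduces to a linear equation, and one explicit correction turns an arbitrary functional into an exact solution. Every solution arises in this way, and is labelled uniquely by a set of 1-PI amplitudes that can be chosen freely. The gauge-invariant part of the vertex functional and the generalized field redefinitions follow to all orders. When the gauge group is completely broken, the formula preserves locality and also solves the quantum master equation at finite cutoff.

## I. Introduction

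Effective field theories describe heavy new physics through gauge-invariant operators of higher dimension. Beyond one loop, their subdivergences are off-shell Green's functions. These involve non-linear field redefinitions as well as invariant operators [1]. Both are constrained by the Slavnov-Taylor (ST) identity, which in the Batalin-Vilkovisky (BV) formalism [2] is the quadratic equation $(\Gamma,\Gamma)=0$ for the vertex functional $\Gamma$.

Binosi and Quadri [3] solved this equation, without locality assumptions, in the Abelian Higgs-Kibble model with a dimension 6 derivative operator. Using gauge-invariant ("bleached") variables and a homotopy $h$, they obtained at $n$ loops

$$
\Gamma^{(n)}=h\Big(-\int\frac{\delta\Gamma^{(0)}}{\delta\chi}\frac{\delta\Gamma^{(n)}}{\delta\tilde\chi^*}-\Delta^{(n)}\Big)+\Gamma^{(n)}_{\rm ker}. \tag{1.1}
$$

Here $\chi$ is the Goldstone field, $\tilde\chi^*$ is its antifield, $\Delta^{(n)}$ is bilinear in the lower orders, and $\Gamma^{(n)}_{\rm ker}$ solves a homogeneous equation. The one-loop renormalization of the model was carried out in [4], and Quadri extended Eq. (1.1) to a completely broken SU(2) [5]. Recent work on the ST identity of massive gauge theories also proceeds loop by loop [6].

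Eq. (1.1) has three limitations. It is recursive. Its right-hand side contains $n$-loop antifield amplitudes that are themselves subject to the ST identity, so it does not say which amplitudes are independent. Finally, it needs one Goldstone field for each generator.

General BV theory describes the solutions in other terms. A gauge algebra can be made Abelian by a non-local change of variables [2]. Solutions are related by canonical transformations [7], which Buchbinder and Lavrov used to write deformations of a gauge theory in closed form [8]. The parameters are then generating functionals rather than 1-PI amplitudes. Homological perturbation theory gives solutions through a quadratic recursion [9].

In this paper we remove the three limitations of Eq. (1.1). Let $Z$ be *any* functional of ghost number zero with the classical quadratic part. We construct an explicit operator $\kappa$, independent of $Z$, such that

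$$
\Gamma=Z-\tfrac12\,\kappa\,L^{-1}(Z,Z),\qquad L=(\kappa Z,\,\cdot\,), \tag{1.2}
$$

satisfies the ST identity exactly. Only $Z$ appears on the right, and $L^{-1}$ is a geometric series that terminates on each amplitude. Every solution is obtained, and we determine exactly which amplitudes label it. To our knowledge, Eq. (1.2) and this labelling are new.

The mechanism is analogous to the radial (Fock-Schwinger) gauge, in which the radial part of a curvature is linear in the potential. The operator $L$ is a BV counterpart of the Euler-like vector fields that Bursztyn, Lima and Meinrenken, and then Bischoff *et al.*, used to obtain normal forms of algebroids [10].

Sects. II and III fix the models and their functional identities. Sect. IV introduces $\kappa$ and proves the counting rule that makes $L$ invertible. Sect. V contains the main result, and Sect. VI derives the bleached variables and field redefinitions from it. Sect. VII discusses unbroken subgroups and reducible gauge theories, and Sect. VIII treats the master equation at finite cutoff. The conclusions are followed by an appendix with a toy model.

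## II. The models and their symmetries

Let $G$ be a compact gauge group with Lie algebra $\mathfrak g$. The fields $\varphi^i$ comprise the gauge fields, the fermions, and the scalars shifted by their vacuum expectation value $v$. We write $H$ for the stabilizer of $v$ and $\mathfrak g=\mathfrak h\oplus\mathfrak m$ for the orthogonal splitting into unbroken and broken generators. The breaking is *complete* if $\mathfrak h=0$.

We set $\Phi=(\varphi,\omega)$, where $\omega$ denotes the ghosts. The ghost numbers (gh) of $\varphi$, $\omega$ and their antifields $\varphi^*$, $\omega^*$ are $0,1,-1,-2$. We also allow *inert* variables $\zeta$, which are BRST invariant, have ghost number zero and have no antifields. The fields $X_{1,2}$ and the sources $T_1,\bar c^*$ of [3] are examples.

The antibracket is

$$
(F,F')=\int d^4x\Big[\frac{\delta_rF}{\delta\Phi}\frac{\delta_lF'}{\delta\Phi^*}-\frac{\delta_rF}{\delta\Phi^*}\frac{\delta_lF'}{\delta\Phi}\Big]. \tag{2.1}
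$$

Our functionals have even fermion number, so their Grassmann parity $|F|$ is their ghost number modulo two. We use the standard properties [2]

$$
\begin{aligned}
(F,F')&=-(-1)^{(|F|+1)(|F'|+1)}(F',F),\\
(F,(F',F''))&=((F,F'),F'')+(-1)^{(|F|+1)(|F'|+1)}(F',(F,F'')).
\end{aligned} \tag{2.2}
$$

The classical action $S$ generates the BRST transformations, $s\Phi=(S,\Phi)$, and obeys $(S,S)=0$. It may contain invariant operators of any dimension. We expand it around a stationary point and drop terms linear in $\zeta$ alone. It then starts with the quadratic term

$$
S_2=S_2^{\rm inv}(\varphi,\zeta)+\int d^4x\,\varphi^*_i(R\omega)^i,\qquad (S_2,S_2)=0. \tag{2.3}
$$

The linearized gauge transformation $R\omega$ equals $\partial_\mu\omega$ on the gauge fields, $\omega\cdot v$ on the scalars, and zero on the fermions.

A *functional* is a translation-invariant formal series in $\hbar$ and in $\Phi,\Phi^*,\zeta$, taken modulo constants. Its Euclidean momentum-space kernels belong to one of three classes:

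1. *Local*: polynomials, as for counterterms.
2. *Regular*: smooth functions that are polynomially bounded together with their derivatives, as for massive theories.
3. *Generic*: functions that are smooth at non-exceptional momenta, where no proper non-empty subset of the momenta sums to zero. This class allows massless fields. In it we require one-leg terms to be absent, that is, we expand around the true vacuum.

The antibracket joins two kernels along one leg, with no loop integration, and it preserves each class. For the third class this holds because a non-exceptional configuration of the joined kernel induces non-exceptional configurations of both factors.

A term with $n$ legs and a factor $\hbar^\ell$ is assigned the *order* $n+2\ell-2$. Orders add under the antibracket. An *interaction* is a functional of ghost number zero all of whose terms have order at least one. Thus $\Gamma-S_2$ is an interaction. All series below converge in the sense that finitely many terms contribute at each order.

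## III. Functional identities

The vertex functional obeys the following identities.

1. *The $b$-equation and the antighost equation.* In a linear gauge, they confine the Nakanishi-Lautrup field to tree level and absorb the antighost into a shift of $\varphi^*$ [3,11]. We take this reduction as done.

2. *Linear identities for the inert variables*, such as the $X_{1,2}$-equations of [3]. They state that $\mathcal D\Gamma$ is a given function of inert variables. Here $\mathcal D$ is a constant-coefficient combination of the $\delta/\delta\zeta$ and their derivatives, smeared with a test function.

3. *Linear conditions for Abelian factors*, when imposed. They state that $\Gamma-S_2$ does not depend on the antifields $A^*_\mu$ and $\omega^*$ of a U(1) factor. Ref. [3] imposes them by omitting these antifields.

4. *The ST identity.* With $d=(S_2,\cdot)$, define for any interaction $V$

$$
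\Sigma(V)=\tfrac12(S_2+V,S_2+V)=dV+\tfrac12(V,V). \tag{3.1}
$$

   The identity reads $\Sigma(\Gamma-S_2)=0$.

By Eqs. (2.2) and (2.3), $d^2=0$ and $d$ is an odd derivation of the antibracket:

$$
d(F,F')=(dF,F')+(-1)^{|F|+1}(F,dF'). \tag{3.2}
$$

Set $d_V=d+(V,\cdot)$. Since $\frac12d(V,V)=-(V,dV)$ and $(V,(V,V))=0$, every interaction satisfies the consistency condition

$$
d_V\,\Sigma(V)=0. \tag{3.3}
$$

## IV. Weight counting

Choose a translation-invariant linear map $f$ with $fR=1$, and set

$$
\alpha=f\varphi,\qquad \Pi=Rf,\qquad \Pi^2=\Pi. \tag{4.1}
$$

We call $\alpha=0$ the *slice*. It is an auxiliary choice, unrelated to the gauge in which $\Gamma$ is computed. There are two natural choices.

- The *Goldstone slice* exists for complete breaking. Here $\alpha\cdot v$ is the orthogonal projection of the scalar fluctuation on $\mathfrak g\cdot v$. In the Abelian model $\alpha=\chi/ev$. This $f$ is momentum independent and can be used in all three classes.
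- The *Landau slice* $\alpha=\Box^{-1}\partial\cdot A$ exists for every $G$ and $H$, and can be used in the generic class.

One may also use the first choice on $\mathfrak m$ and the second on $\mathfrak h$.

Define

$$
K=-\int d^4x\,\omega^*_a\alpha^a,\qquad
\kappa=(K,\cdot)=\int d^4x\Big[\alpha^a\frac{\delta_l}{\delta\omega^a}-(\omega^*f)_i\frac{\delta_l}{\delta\varphi^*_i}\Big]. \tag{4.2}
$$

The first term of $\kappa$ replaces a ghost leg by an $\alpha$ leg, as the homotopy of [3] does. The second term makes $\kappa$ a derivation of the antibracket: it obeys Eq. (3.2) just as $d$ does. Moreover $\kappa$ preserves the order, and $\kappa^2=0$ because $(K,K)=0$.

By Eq. (2.2), the anticommutator of $d$ and $\kappa$ is

$$
N=d\kappa+\kappa d=(\kappa S_2,\cdot),\qquad \kappa S_2=-\int d^4x\,(\omega^*\omega+\varphi^*\Pi\varphi). \tag{4.3}
$$

It commutes with $d$ and $\kappa$, and it is an even derivation of both the product and the antibracket. Its action on single legs is as follows.

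| | $\varphi$ | $\omega$ | $\varphi^*$ | $\omega^*$ | $\zeta$ |
|---|---|---|---|---|---|
| $N$ | $\Pi\varphi$ | $\omega$ | $-\varphi^*\Pi$ | $-\omega^*$ | $0$ |
| $N-{\rm gh}$ | $\Pi\varphi$ | $0$ | $\varphi^*(1-\Pi)$ | $\omega^*$ | $0$ |

The last row acts as a projector on every leg. Therefore

$$
N={\rm gh}+\text{number of legs of type }\Pi\varphi,\ \varphi^*(1-\Pi)\text{ or }\omega^*. \tag{4.4}
$$

We call the eigenvalues of $N$ *weights*. Inserting $1=\Pi+(1-\Pi)$ on each $\varphi$ and $\varphi^*$ leg splits any kernel into finitely many parts of definite weight, within the same class.

Eq. (4.4) shows that **the weight is never smaller than the ghost number**. Let $\mathcal F_+$ be the space of functionals all of whose terms have weight at least one. Every functional of ghost number one lies in $\mathcal F_+$. A functional $F$ of ghost number zero is the sum of an element of $\mathcal F_+$ and its weight-zero part

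$$
F|_0=F\big|_{\alpha=0,\ \varphi^*(1-\Pi)=0,\ \omega^*=0}. \tag{4.5}
$$

Now let $V$ be an interaction. The derivation property of $\kappa$ gives

$$
L\equiv\kappa d_V+d_V\kappa=N+(\kappa V,\cdot). \tag{4.6}
$$

Thus $L$ depends on $V$ only through $\kappa V$. It commutes with $\kappa$, because $\kappa^2=0$.

The functional $\kappa V$ has non-negative weights and order at least one. Hence $(\kappa V,\cdot)$ preserves $\mathcal F_+$ and raises the order. It follows that $L$ is invertible on $\mathcal F_+$, with

$$
L^{-1}=\sum_{k\ge0}\big[-N^{-1}(\kappa V,\cdot)\big]^kN^{-1}. \tag{4.7}
$$

Here $N^{-1}$ divides each term by its weight, a positive integer.

## V. Solution of the functional identities

### A. ST identity: reduction to a linear equation

We first show that it suffices to impose one projection of the ST identity. Suppose that $\kappa\Sigma(V)=0$. By Eqs. (3.3) and (4.6),

$$
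L\Sigma(V)=\kappa\, d_V\Sigma(V)+d_V\,\kappa\Sigma(V)=0 .
$$

But $\Sigma(V)$ has ghost number one, so it lies in $\mathcal F_+$, where $L$ is invertible. For every interaction, therefore,

$$
\Sigma(V)=0\quad\Longleftrightarrow\quad\kappa\Sigma(V)=0. \tag{5.1}
$$

Next, let $V$ be arbitrary and let $D$ be an interaction with $\kappa D=0$. We have

$$
\Sigma(V+D)=\Sigma(V)+d_VD+\tfrac12(D,D).
$$

Apply $\kappa$ to this equation. Eq. (4.6) gives $\kappa d_VD=LD$. The quadratic term drops out, since $\kappa(D,D)=(\kappa D,D)-(D,\kappa D)=0$. We obtain the exact relation

$$
\kappa\Sigma(V+D)=\kappa\Sigma(V)+LD\qquad(\kappa D=0). \tag{5.2}
$$

By Eqs. (5.1) and (5.2), the ST identity at fixed $\kappa V$ is a linear equation.

### B. ST identity: the general solution

Take $D=-\kappa L^{-1}\Sigma(V)$. This is an interaction, it lies in $\mathcal F_+$, and $\kappa D=0$. Since $L$ commutes with $\kappa$, we have $LD=-\kappa\Sigma(V)$. The right-hand side of Eq. (5.2) vanishes, so by Eq. (5.1)

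$$
\boxed{\,W=V-\kappa\sum_{k\ge0}\big[-N^{-1}(\kappa V,\cdot)\big]^kN^{-1}\Big[dV+\tfrac12(V,V)\Big]\,} \tag{5.3}
$$

satisfies $\Sigma(W)=0$. By construction,

$$
W|_0=V|_0,\qquad \kappa W=\kappa V. \tag{5.4}
$$

Suppose that $W'$ is another solution obeying Eq. (5.4). Then $D'=W'-W$ lies in $\mathcal F_+$ and $\kappa D'=0$. Eq. (5.2), applied to $W$ and $D'$, gives $LD'=0$. Hence $W'=W$.

We have proved the following statement.

> **Main result.** Fix a class of functionals and a slice allowed in that class. For every interaction $V$ there is exactly one solution $\Gamma=S_2+W$ of the ST identity with $W|_0=V|_0$ and $\kappa W=\kappa V$. It is given by Eq. (5.3) and belongs to the same class as $V$. Every solution is obtained, since $W=V$ whenever $\Sigma(V)=0$.

With $Z=S_2+V$ we have $L=(\kappa Z,\cdot)$, and Eq. (5.3) becomes Eq. (1.2).

We call $(W|_0,\kappa W)$ the *data* of the solution. They are linear in the 1-PI amplitudes. The data of an arbitrary interaction are also the data of a solution, so **the ST identity imposes no relation on them and determines all other amplitudes**. For the Goldstone slice, $W|_0$ consists of the amplitudes with no Goldstone leg and with no antifields other than those of the Goldstone fields. The functional $\kappa W$ involves only antifield-dependent amplitudes.

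The solution can also be written directly in terms of its data. We have

$$
L\Gamma=(\kappa\Gamma,\Gamma)=\tfrac12\kappa(\Gamma,\Gamma)=0. \tag{5.5}
$$

Hence $L(\Gamma-\Gamma|_0)=-(\kappa W,\Gamma|_0)$, and both sides lie in $\mathcal F_+$. Eq. (4.7) then gives

$$
\Gamma=\sum_{k\ge0}\big[-N^{-1}(\kappa W,\cdot)\big]^k\,\Gamma|_0 . \tag{5.6}
$$

Three further properties follow from these formulas.

1. The $k$-th term of the sum in Eq. (5.3) has order at least $k+1$. Only $k\le n+2\ell-3$ contributes to an $\ell$-loop amplitude with $n$ legs.
2. If $\Sigma(V)=O(\hbar^\ell)$, then $W-V=O(\hbar^\ell)$. A solution known through $\ell-1$ loops is thus completed to all orders in one step.
3. Eq. (5.6) contains no loop integral and never lowers the power of $\hbar$. A regularized solution is therefore finite through $\ell$ loops if and only if its data are.

### C. The linear identities

Suppose that $Z$ obeys an identity of type 2 of Sect. III. The operator $\mathcal D$ is an even derivation of the antibracket and commutes with $\kappa$. The functional $\mathcal DZ$ depends only on inert variables, so all its antibrackets vanish. Therefore $\mathcal D\kappa Z=0$ and $\mathcal D\Sigma(V)=(\mathcal DZ,Z)=0$.

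It follows that $\mathcal D$ commutes with $L$, and that $B=L^{-1}\Sigma(V)$ satisfies $L\mathcal DB=0$. Since $\mathcal DB$ has ghost number one, it vanishes. Thus $\Gamma=Z-\kappa B$ obeys the same identity as $Z$.

For conditions of type 3, use the Landau slice. The functionals that do not depend on the Abelian $A^*_\mu$ and $\omega^*$ are closed under the antibracket and under $d$. They are also closed under $\kappa$, which produces the Abelian $\omega^*$ only when acting on the Abelian $A^*_\mu$. So Eq. (5.3) preserves these conditions.

This gives the general solution, with free data, of the full system of identities of [3] in the generic class. With the Goldstone slice, Eq. (5.6) reconstructs each of these solutions by local operations. In that case the conditions of type 3 are not automatic, and they restrict the data.

## VI. Bleaching and field redefinitions

### A. Bleaching to all orders

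At ghost number zero, setting $\Phi^*=0$ also removes the ghosts. Write $\Gamma_\varphi$ and $Z_\varphi$ for these restrictions of $\Gamma$ and $Z$. Since $L\Phi^*$ has negative ghost number, it vanishes at $\Phi^*=0$. Hence $L$ restricts to the derivation $X$ defined by

$$
X\varphi^i=\kappa(Z,\varphi^i)\big|_{\Phi^*=0}. \tag{6.1}
$$

This is the gauge transformation encoded in the $\varphi^*\omega$ amplitudes of $Z$, with the ghost replaced by $\alpha$.

On functionals of $\varphi$ and $\zeta$, the weight counts the $\alpha$ legs. The operator $X$ maps these functionals into $\mathcal F_+$, and it is invertible there by the same series as in Eq. (4.7). In particular, a functional annihilated by $X$ is determined by its restriction to the slice.

Define

$$
\tilde\varphi=\varphi-X^{-1}(X\varphi), \tag{6.2}
$$

with the inverse taken in $\mathcal F_+$. Then $X\tilde\varphi=0$, and $\tilde\varphi=\varphi$ on the slice. Also $f\tilde\varphi=0$, because $f\tilde\varphi$ is annihilated by $X$ and vanishes on the slice.

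Eq. (5.5) gives $X\Gamma_\varphi=0$, and the chain rule gives $X[Z_\varphi(\tilde\varphi)]=0$. The two functionals agree on the slice by Eq. (5.4). Therefore

$$
\Gamma_\varphi(\varphi)=Z_\varphi\big(\tilde\varphi(\varphi)\big). \tag{6.3}
$$

For the Goldstone slice, one substitution thus generates all antifield-free amplitudes with Goldstone legs from those without.

### B. Field redefinitions

Let $\tilde\varphi_{\rm cl}$ be Eq. (6.2) for $Z=S$. In this case $L=s\kappa+\kappa s$ commutes with $s$ and equals $X$ on functions of $\varphi$. So $s\tilde\varphi_{\rm cl}$ is annihilated by $L$. It has ghost number one, and hence it vanishes. The fields $\tilde\varphi_{\rm cl}$ are therefore gauge invariant.

The maps $\beta(\varphi)=\tilde\varphi+\Pi\varphi$ and $\beta_{\rm cl}(\varphi)=\tilde\varphi_{\rm cl}+\Pi\varphi$ equal the identity at lowest order, so they are invertible. Put $\varphi'=\beta_{\rm cl}^{-1}(\beta(\varphi))$. Applying $1-\Pi$ to $\beta_{\rm cl}(\varphi')=\beta(\varphi)$ gives $\tilde\varphi_{\rm cl}(\varphi')=\tilde\varphi(\varphi)$. Eq. (6.3) becomes

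$$
\Gamma_\varphi(\varphi)=\Gamma_{\rm gi}(\varphi'),\qquad \Gamma_{\rm gi}=Z_\varphi\circ\tilde\varphi_{\rm cl}. \tag{6.4}
$$

The functional $\Gamma_{\rm gi}$ is invariant under the classical gauge transformations. The redefinition $\varphi\to\varphi'$ depends only on the amplitudes in Eq. (6.1), and it is $\varphi+O(\hbar)$ when $Z=S+O(\hbar)$.

Eq. (6.4) separates, to all orders and for a given slice, the gauge-invariant contributions from the generalized field redefinitions. For a bare action and the Goldstone slice, both are local formal power series.

### C. Recovering the Abelian results

In the model of [3], write $\sigma+v+i\chi=re^{i\vartheta}$ and take $\alpha=\chi/M_A$, with $M_A=ev$. At tree level

$$
Xr=0,\qquad X\vartheta=\chi/v,\qquad XA_\mu=\partial_\mu\chi/M_A .
$$

The combinations $r-v$ and $A_\mu-\partial_\mu\vartheta/e$ are annihilated by $X$, and they reduce to $\sigma$ and $A_\mu$ at $\chi=0$. They are therefore the fields $\tilde\varphi_{\rm cl}$. They coincide with the bleached variables of [3].

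At the quantum level, let $g=\Gamma_{\omega\chi^*}=M_A+\hbar g^{(1)}+\dots$ be the exact two-point function. To linear order $X\chi=g\chi/M_A$, so $\tilde A_\mu=A_\mu-g^{-1}\partial_\mu\chi$. For vanishing tadpole, and in the momentum conventions of [3], Eq. (6.3) gives

$$
\Gamma_{\chi\chi}=\frac{p^\mu p^\nu\Gamma_{A_\mu A_\nu}}{g^2},\qquad
\Gamma_{\chi A_\mu}=-\frac{ip^\nu\Gamma_{A_\nu A_\mu}}{g}. \tag{6.5}
$$

Using $p^\nu\Gamma^{(0)}_{A_\nu A_\mu}=M_A^2p^\mu$, the one-loop terms are

$$
\Gamma^{(1)}_{\chi\chi}=\frac{p^\mu p^\nu\Gamma^{(1)}_{A_\mu A_\nu}}{M_A^2}-\frac{2p^2g^{(1)}}{M_A},\qquad
\Gamma^{(1)}_{\chi A_\mu}=-\frac{ip^\nu\Gamma^{(1)}_{A_\nu A_\mu}}{M_A}+ip^\mu g^{(1)}.
$$

These agree with the relations derived from Eq. (1.1) in [3].

## VII. Unbroken and reducible gauge symmetries

### A. Locality and unbroken subgroups

For $\mathfrak h\ne0$, and in particular for the Standard Model gauge group, the main result holds in the generic class. The kernels of Eq. (5.3) then contain factors $1/p^2$, with $p$ a partial sum of the momenta.

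These poles cannot be avoided in general, because of the familiar Jacobi obstruction [12]. Take free massless vector fields. Let $V$ be the cubic Yang-Mills vertex, including its antifield terms, built with totally antisymmetric constants that violate the Jacobi identity. Then $dV=0$, so Eq. (5.3) completes $V$ by terms of order at least two.

Any such completion must satisfy $dW_2=-\frac12(V,V)$ at order two. The $\omega^*\omega\omega\omega$ kernel on the right is a non-zero constant. On the left, this kernel arises only from an $\omega^*\omega\omega A$ term through $dA_\mu=\partial_\mu\omega$. It vanishes at zero momenta if $W_2$ is regular, so no regular completion exists.

Locality is recovered when the unbroken symmetry is kept manifest. Write $\omega=c+\theta$, with $c\in\mathfrak h$ and $\theta\in\mathfrak m$, and let $S_c$ collect the terms of $S$ that contain $c$. Consider functionals

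$$
Z=S_c+Z', \tag{7.1}
$$

where $Z'$ is independent of $c$ and invariant under $H$ gauge transformations $\delta_\epsilon$, and $Z-S_2$ is an interaction. The classical action is of this form.

Use only the Goldstone coordinates $\alpha\in\mathfrak m$, with $K=-\int\theta^*\alpha$. Now $Nc=Nc^*=0$. On functionals independent of $c$, the weight is still at least the ghost number, because each $c^*$ leg contributes $+2$ to $N-{\rm gh}$.

The functional $S_c$ generates the BRST transformations of $H$, so $(S_c,S_c)=0$. For $F$ independent of $c$, the $c$-dependent part of $(S_c,F)$ is the gauge variation of $F$ with parameter $c$, and the remainder is proportional to $\delta F/\delta c^*$. Since $K$ is $H$-invariant and independent of $c^*$, we have $\kappa S_c=0$. Thus $\kappa Z$ and $(Z,Z)$ are independent of $c$ and $H$-invariant.

Consequently $L$ is invertible on $c$-independent functionals of positive weight, and it commutes with $\delta_\epsilon$. The functional $B=\frac12L^{-1}(Z,Z)$ satisfies $L\delta_\epsilon B=0$, so it is $H$-invariant. Hence $\Gamma=Z-\kappa B$ is again of the form (7.1), and $(\Gamma,\Gamma)$ is independent of $c$. The arguments of Sects. V A and V B now apply unchanged.

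Eq. (1.2) therefore gives the general solution of the form (7.1), for any $G\to H$, and it preserves locality.

### B. Other gauge theories

Sects. IV, V A and V B used only $S_2$ and a left inverse of $R$. If $R(p)$ is injective for $p\neq0$, one may take $f=(R^\dagger R)^{-1}R^\dagger$ in the generic class. This covers gravity around flat space and open gauge algebras.

Reducible theories need one modification. Let $\Phi_k$ be the fields of ghost number $k\geq0$, finite in number, with $d\Phi_k=R_k\Phi_{k+1}$. Assume that $\ker R_k={\rm im}\,R_{k+1}$ for $p\ne0$. The ranks are then constant, so the Moore-Penrose inverses $f_k$ are smooth for $p\ne0$. They obey $f_{k+1}f_k=0$ and $f_kR_k+R_{k+1}f_{k+1}=1$.

Choose $K$ linear in the antifields such that

$$
\kappa\Phi_0=0,\qquad\kappa\Phi_{k+1}=(k+1)f_k\Phi_k. \tag{7.2}
$$

Then $\kappa^2=0$. With the projectors $\Pi_k=R_kf_k$, one finds

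$$
N\Phi_k=(k+\Pi_k)\Phi_k,\qquad N\Phi^*_k=-\Phi^*_k(k+\Pi_k). \tag{7.3}
$$

So $N-{\rm gh}$ acts as $\Pi_k$ on $\Phi_k$ and as $1-\Pi_k$ on $\Phi^*_k$. The weight is again at least the ghost number, and the main result holds with the same proof.

## VIII. The master equation at finite cutoff

Let the breaking be complete, and use the Goldstone slice in the regular class. Following Igarashi, Itoh and Morris [13], insert the cutoff function $C(p)=e^{-p^2/\mu^2}$ on the line contracted by the antibracket. Call the result $(\cdot,\cdot)_\mu$.

Let $\Delta_\mu$ be the corresponding BV Laplacian. It closes a field leg and its antifield leg into a loop weighted by $C$. The loop integral converges and preserves the regular class.

The BV identities survive this regularization [13]: Eq. (2.2) holds, $\Delta_\mu^2=0$, and $\Delta_\mu$, acting from the left, obeys Eq. (3.2). The quantum master equation for the Wilsonian interaction is

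$$
\Sigma_\mu(V)=(d-\hbar\Delta_\mu)V+\tfrac12(V,V)_\mu=0. \tag{8.1}
$$

In the new bracket, $d$ and $\kappa$ are generated by $S_2$ and $K$ with a factor $C^{-1}$ inserted. Acting on these quadratic functionals, $\Delta_\mu$ would give constants of non-zero ghost number, so it gives zero. Its derivation property then shows that $\Delta_\mu$ anticommutes with $d$ and with $\kappa$.

Hence $d_\mu=d-\hbar\Delta_\mu$ is a nilpotent odd derivation with $d_\mu\kappa+\kappa d_\mu=N$. It preserves the order, since $\hbar\Delta_\mu$ removes two legs and adds one power of $\hbar$. These are the only properties of $d$ used to derive Eqs. (5.1)–(5.4). The general solution of Eq. (8.1) is therefore

$$
W=V-\kappa\,\big[N+(\kappa V,\cdot)_\mu\big]^{-1}\Sigma_\mu(V), \tag{8.2}
$$

with $V$ arbitrary and with the same free data as before.

In particular, take $V$ independent of $\hbar$. Then Eq. (8.2) is linear in $\hbar$. Tree-level terms and terms with a single loop integral thus suffice to satisfy the quantum master equation to all orders, Abelian or not. This is a statement at fixed $\mu$; we make no claim about the limit $\mu\to\infty$.

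## IX. Conclusions

We have solved the ST identity in closed form for every compact gauge group and every breaking pattern. Two facts underlie the solution. The homotopy $\kappa$ is a derivation of the antibracket, which removes the quadratic term from the projected identity. The weight is bounded below by the ghost number, which makes the projected identity equivalent to the full one.

Compared with the solutions of [3,5], Eq. (5.3) needs neither a recursion over lower orders nor a prior construction of bleached variables. It identifies exactly the independent amplitudes. It also extends to reducible gauge symmetries and, for complete breaking, to the quantum master equation at finite cutoff.

The results hold for formal series, as does Eq. (1.1). Locality means locality at each order in the fields, and it does not imply polynomial dependence on the Higgs multiplet. For this reason, and because of the poles discussed in Sect. VII A, the usual anomaly conditions are still needed if one asks for polynomial counterterms.

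## Appendix A: A toy model

We check Eq. (5.3) in a zero-dimensional model where the series can be summed. The fields are $u\in\mathbb R^m$ and $\alpha^a$, with $S_2=\alpha^*_a\omega^a$. For a matrix $M(\alpha,\omega)$, write $\langle M\rangle=u^*Mu$. Eqs. (2.1) and (4.2) give

$$
(\langle M\rangle,\langle M'\rangle)=\langle[M,M']\rangle,\qquad d\langle M\rangle=-\langle dM\rangle,\qquad\kappa\langle M\rangle=-\langle\kappa M\rangle .
$$

The commutator is graded, $d\alpha=\omega$ and $\kappa\omega=\alpha$.

Take $V=\langle T\omega\rangle$, where $T\omega=T_a\omega^a$ and the matrices $T_a$ are arbitrary. Then $\Sigma(V)=\langle(T\omega)^2\rangle$ has weight two, and $L=N-{\rm ad}_{T\alpha}$. Each factor ${\rm ad}_{T\alpha}$ raises the weight by one, so

$$
L^{-1}\Sigma(V)=\sum_{k\ge0}\frac{\langle{\rm ad}_{T\alpha}^k(T\omega)^2\rangle}{(k+2)!}.
$$

Using $\kappa(T\omega)^2={\rm ad}_{T\alpha}T\omega$, Eq. (5.3) gives

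$$
W=\sum_{k\ge0}\frac{\langle{\rm ad}^k_{T\alpha}T\omega\rangle}{(k+1)!}=\langle\mathcal A\rangle,\qquad \mathcal A=(de^{T\alpha})\,e^{-T\alpha}.
$$

Indeed $\Sigma(W)=\langle-d\mathcal A+\mathcal A^2\rangle$ vanishes by the Maurer-Cartan equation.
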